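\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\title{Cyclotomic Coefficients: A Complete Counting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ques}{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbf p}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\SP}{\#\mathsf P}
\newcommand{\CP}{\mathsf{C_=P}}

\begin{document}

\maketitle

\begin{abstract}
A \emph{cyclotomic coefficient} $a(n,j)$ is the coefficient of $x^j$ in the $n$th cyclotomic polynomial $\Phi_n(x)$. When $n$ has two prime factors, these numbers have a simple combinatorial description and can be computed in time polynomial in $\log n$.

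In this paper, we determine their complexity when the number $\omega(n)$ of prime factors grows. We prove in Theorem \ref{universalthm} that for every $N$ there is a single integer $n$, with $O(\log N)$ prime factors and $N^{O(1)}$ digits, such that the answer to every signed counting problem of size $N$ is a coefficient of $\Phi_n(x)$, at an index computable in polynomial time. Computing $a(n,j)$ is therefore $\SP$-hard under zero-error randomized reductions, even if $n$ is given in factored form and $\omega(n)\le\varepsilon\log\log n$.

We then draw two conclusions. Unless the polynomial hierarchy collapses, $|a(n,j)|$ does not count any family of efficiently recognizable objects (Theorem \ref{interpretationthm}). Unless satisfiability has a zero-error algorithm with expected running time $2^{N^{o(1)}}$, the best running time for $a(n,j)$ is $(\log n)^{2^{\Theta(\omega(n))}}$ (Theorem \ref{optimalthm}).
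\end{abstract}

\section{Introduction}

The roots of the cyclotomic polynomial $\Phi_n(x)$ are the primitive $n$th roots of unity. For $n>1$ it has the product expansion
\begin{equation}\Phi_n(x)=\sum_{j\ge0}a(n,j)x^j=\prod_{d\mid n}(1-x^d)^{\mu(n/d)}.\label{product}\end{equation}
We write $\omega(n)$ for the number of distinct primes dividing $n$. The only other cyclotomic identity we need follows by comparing roots.

\begin{prop}\label{threeprop}If $3\nmid d$, then $\Phi_3(x^d)=\dfrac{1-x^{3d}}{1-x^d}=\displaystyle\prod_{e\mid d}\Phi_{3e}(x)$.\end{prop}

Much of the literature on cyclotomic polynomials looks for a usable description of the numbers $a(n,j)$; see the surveys \cite{HM, Sanna}. For $n=pq$, Lam and Leung \cite{LL} give a rule that requires only the Euclidean algorithm. For $n=pqr$, Kaplan \cite{Kaplan} writes $a(n,j)$ as a signed sum of $2p$ coefficients of $\Phi_{pq}(x)$. For general $n$, there are formulas involving sums over partitions \cite{HM}, and Musiker and Reiner \cite{MR} read $|a(n,j)|$ off the homology of a simplicial complex. Arnold and Monagan \cite{AM} give fast algorithms for computing the whole polynomial.

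The pair $(n,j)$ has only $O(\log n)$ digits, and the general methods take exponential time on this scale. This leaves two questions. Can one coefficient be computed in time polynomial in $\log n$? Failing that, is there a combinatorial rule for $|a(n,j)|$ that involves no cancellation?

Two obstacles must be set aside first. Since $a(n,1)=-\mu(n)$, we always assume that the factorization of $n$ is given. Since the coefficients can be too long to write down when $\omega(n)$ is very large, we also bound $\omega(n)$.

\begin{defn}For $\varepsilon>0$, let $\textsc{Coef}_\varepsilon$ be the problem of computing $a(n,j)$, given the factorization of an integer $n\ge3$ with $\omega(n)\le\varepsilon\log\log n$ and the binary expansion of an integer $0\le j\le n$.\end{defn}

By the Hardy--Ramanujan theorem, this includes almost all $n$ once $\varepsilon>1$. Next we recall the counting problems with which $\textsc{Coef}_\varepsilon$ will be compared.

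\begin{defn}A \emph{signed circuit} $C$ is a Boolean circuit with input $z\in\{0,1\}^r$ and two output bits $\alpha(z)$ and $\sigma(z)$. Its \emph{gap} is
\[\gap(C)=\sum_{z\in\{0,1\}^r}\alpha(z)(-1)^{\sigma(z)}.\]
A function $f$ lies in $\GapP$ if $f(y)=\gap(C_y)$ for signed circuits $C_y$ computable from $y$ in polynomial time. It lies in $\SP$ if we can also take $\sigma=0$.\end{defn}

Equivalently, $\GapP$ consists of the differences of $\SP$ functions \cite{FFK}. It contains the permanent of a $0,1$ matrix and the number of solutions of a Boolean formula. The problems of deciding whether a $\GapP$ function is zero, positive or odd make up the classes $\CP$, $\mathsf{PP}$ and $\oplus\mathsf P$, respectively.

We will show that $\textsc{Coef}_\varepsilon$ is complete for $\GapP$ for every $\varepsilon>0$. Both questions above then have negative answers, unless the polynomial hierarchy collapses. Our reductions use randomness only to find suitable primes, and they never err. We are not aware of an earlier hardness result for this problem.

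The closest earlier work is of two kinds. Plaisted \cite{Plaisted} proved that many problems about sparse polynomials and their products are NP-hard. In that setting the exponents can be chosen freely, whereas those in equation \eqref{product} must be all the divisors of one integer. Schur (see \cite{Lehmer}) and Suzuki \cite{Suzuki} produced prescribed cyclotomic coefficients by taking many primes of similar size and truncating equation \eqref{product} before any product of two primes appears. Their truncation is the model for ours, but it leaves only about $\omega(n)$ factors, which are too few for our purpose. We truncate much later, so that exponentially many factors remain, and we create additive relations among their exponents by putting the primes in arithmetic progressions.

Section 2 gives upper bounds. In Section 3 we express certain cyclotomic coefficients as sums over the faces of a cube, and in Section 4 we show that these sums can simulate any signed circuit. Section 5 explains how to find the primes. The main theorems are proved in Section 6.

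\section{Few Prime Factors}

Let $k=\omega(n)\ge1$. Let $\mathcal N$ and $\mathcal D$ be the sets of divisors $d\mid n$ with $\mu(n/d)=1$ and $\mu(n/d)=-1$, respectively. Each has $2^{k-1}$ elements. If $\rho(i)$ is the number of nonnegative integer solutions of $\sum_{d\in\mathcal D}u_dd=i$, then expanding equation \eqref{product} gives
\begin{equation}a(n,j)=\sum_{I\subseteq\mathcal N}(-1)^{|I|}\rho\Bigl(j-\sum_{d\in I}d\Bigr).\label{expansion}\end{equation}

\begin{prop}\label{GapPprop}For every $\varepsilon>0$, the function computed in $\textsc{Coef}_\varepsilon$ lies in $\GapP$.\end{prop}
\begin{proof}We have $2^k\le(\log n)^\varepsilon$, so $\mathcal N$ and $\mathcal D$ can be listed in polynomial time. Equation \eqref{expansion} is then a signed count of pairs $(I,u)$ that have polynomial length and can be checked in polynomial time.\end{proof}

Barvinok's algorithm \cite{Barvinok, BP} counts the integer points of a rational polytope in $\mathbb R^D$, described by $\mathcal L$ bits, in time $\mathcal L^{D^{O(1)}}$. This has the following immediate consequence.

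\begin{prop}\label{upperprop}Given the factorization of $n\ge10$, any coefficient $a(n,j)$ can be computed in time $(\log n)^{2^{O(\omega(n))}}$.\end{prop}
\begin{proof}Equation \eqref{expansion} has $2^{2^{k-1}}$ terms. Each counts the integer points of a simplex with $D=2^{k-1}$ and $\mathcal L=2^{O(k)}\log n$.\end{proof}

In particular, the problem is solvable in polynomial time for any fixed number of primes. We will see that the double exponential in Proposition \ref{upperprop} is needed.

\section{From Coefficients to Cubes}

\subsection{An Example}

Let $n=3\cdot41\cdot47\cdot53\cdot149$. Equation \eqref{product} gives
\[\Phi_n(x)\equiv\frac{1+x+x^2}{\Phi_3(x^{41})\Phi_3(x^{47})\Phi_3(x^{53})}\pmod{x^{149}}.\]
The factors in the denominator expand according to
\begin{equation}\frac1{\Phi_3(x)}=\frac{1-x}{1-x^3}=\sum_{u\ge0}w(u)x^u,\qquad w(u)=\begin{cases}1&u\equiv0\pmod3\\-1&u\equiv1\pmod3\\0&u\equiv2\pmod3.\end{cases}\label{w}\end{equation}
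Neither 139 nor 140 is a sum of copies of 41, 47 and 53, so the numerator plays no part in $a(n,141)$. As these primes are in arithmetic progression, 141 has the two representations $3\cdot47$ and $41+47+53$. Hence $a(n,141)=w(3)+w(1)^3=0$.

It is helpful to regard 41 and 53 as the endpoints of a segment, and 47 as the segment itself. With $t$ progressions in place of one, the segment becomes a $t$-dimensional cube.

\subsection{General Setup}

Fix integers $t\ge1$ and $X>3\cdot4^t$. An \emph{admissible pair} is an ordered pair of distinct primes in $(X,2X]$ whose average is also prime. Let $\p=(p_{i,0},p_{i,1})_{i=1}^t$ be a list of $t$ admissible pairs. Introduce $2t$ corresponding variables $y_{i,0},y_{i,1}$. The linear forms
\begin{equation}y_{i,0},\qquad y_{i,1},\qquad\frac{y_{i,0}+y_{i,1}}2\qquad(1\le i\le t)\label{forms}\end{equation}
all take prime values at $\p$. We want products of these primes to satisfy no small approximate relations other than those that hold identically.

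\begin{defn}The list $\p$ is \emph{separated} if $|F(\p)|>32^tX^{t-1}$ for every nonzero homogeneous polynomial $F$ of degree $t$ whose coefficients are integers of absolute value at most $3\cdot8^t$.\end{defn}

For the rest of this section, assume that $\p$ is separated. If $\lambda\ne\lambda'$ are two of the forms \eqref{forms}, then taking $F=2(\lambda-\lambda')y_{1,0}^{t-1}$ shows that $\lambda(\p)\ne\lambda'(\p)$. The $3t$ primes are therefore distinct. Let $m$ be their product, let $P$ be any prime in $(X^{t+1},2X^{t+1}]$, and set
\begin{equation}n=3mP.\label{n}\end{equation}
Thus $n$ is odd and squarefree, and $\omega(n)=3t+2$.

\begin{lem}\label{truncationlem}There is a polynomial $K(x)$ with $K(0)=1$ and $\deg K(x)\le16^tX^{t-1}$ such that
\[\Phi_n(x)\equiv K(x)\prod_{\substack{d\mid m\\\omega(d)=t}}\frac1{\Phi_3(x^d)}\pmod{x^{X^{t+1}}}.\]\end{lem}
\begin{proof}For $d\mid m$ we have $\mu(n/3d)=-\mu(n/d)=(-1)^{t-1-\omega(d)}$. Pair the factors for $d$ and $3d$ in equation \eqref{product}. Multiples of $P$ exceed $X^{t+1}$, as do divisors of $m$ with more than $t$ prime factors, so their factors can be dropped. This proves the congruence with
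\[K(x)=\prod_{\substack{d\mid m\\\omega(d)<t}}\Phi_3(x^d)^{(-1)^{t-1-\omega(d)}}.\]

We must show that this rational function is a polynomial, which is an instance of the Bonferroni inequalities. By Proposition \ref{threeprop}, it is a product of powers of the $\Phi_{3e}(x)$ with $e\mid m$ and $\omega(e)<t$. If $\omega(e)=s$, then the exponent of $\Phi_{3e}(x)$ is
\[\sum_{i=0}^{t-1-s}(-1)^{t-1-s-i}\binom{3t-s}i=\binom{3t-s-1}{t-1-s}\ge0,\]
as desired. Clearly $K(0)=1$. Finally, $m$ has $8^t$ divisors, so $\deg K(x)\le2\cdot8^t(2X)^{t-1}=16^tX^{t-1}$.\end{proof}

\subsection{Cube Sums}

A \emph{face} of the cube $\{0,1\}^t$ is a subset obtained by fixing some of the coordinates and leaving the others free. In particular, vertices and edges are faces.

\begin{defn}A \emph{load} is a function $b:\{0,1\}^t\to\{0,1,\dotsc,6\}$ whose total $|b|=\sum_vb(v)$ is even. A \emph{decomposition} of $b$ assigns an integer $u_Q\ge0$ to each face $Q$ in such a way that
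\begin{equation}\sum_{Q\ni v}\frac{u_Q}{|Q|}=\frac{b(v)}2\qquad\text{for all }v\in\{0,1\}^t.\label{decomposition}\end{equation}
The \emph{cube sum} of $b$ is $Z(b)=\sum_u\prod_Qw(u_Q)$, where $u$ runs over all decompositions of $b$.\end{defn}

For $v\in\{0,1\}^t$, write $y_v=\prod_{i=1}^ty_{i,v_i}$. To a load $b$ we attach the polynomial and the index
\begin{equation}J_b=\frac12\sum_vb(v)y_v,\qquad j_b=J_b(\p).\label{index}\end{equation}
Since $|b|$ is even and all the primes are odd, $j_b$ is an integer.

\begin{prop}\label{cubeprop}For every load $b$, we have $a(n,j_b)=Z(b)$.\end{prop}
\begin{proof}Note that $j_b\le3\cdot2^t(2X)^t=3\cdot4^tX^t<X^{t+1}$. Let $d$ run over the divisors of $m$ with exactly $t$ prime factors. By Lemma \ref{truncationlem} and equation \eqref{w},
\begin{equation}a(n,j_b)=\sum_{u}\Bigl(\prod_dw(u_d)\Bigr)\bigl[x^{j_b-\sum_du_dd}\bigr]K(x),\label{convolution}\end{equation}
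where $[x^i]$ extracts the coefficient of $x^i$, and $u=(u_d)$ runs over the nonnegative integer vectors with
\[0\le j_b-\sum_du_dd\le16^tX^{t-1}.\]
As every $d$ exceeds $X^t$, these vectors satisfy $\sum_du_d\le3\cdot4^t$.

Each $d$ is the value at $\p$ of a product $\tilde d$ of $t$ distinct forms from \eqref{forms}. The coefficients of $\tilde d$ are nonnegative multiples of $2^{-t}$, and their sum is 1. For $u$ as above, consider
\[F=2^t\Bigl(J_b-\sum_du_d\tilde d\Bigr).\]
This is homogeneous of degree $t$, its coefficients are integers of absolute value at most $3\cdot8^t$, and $0\le F(\p)\le32^tX^{t-1}$. Since $\p$ is separated, $F=0$. Therefore, the sum in equation \eqref{convolution} runs over exactly the solutions of the polynomial identity
\begin{equation}\sum_du_d\tilde d=J_b,\label{identity}\end{equation}
and the last factor in each term is $K(0)=1$.

There is no cancellation on the left side of equation \eqref{identity}, and every monomial on the right has degree 1 in each pair $y_{i,0},y_{i,1}$. Thus $u_d>0$ only if $d$ contains exactly one prime from each progression. Such divisors correspond bijectively to faces $Q$: the $i$th coordinate of $Q$ is 0, 1 or free according to which of the three forms in \eqref{forms} is used. Under this correspondence, $\tilde d=|Q|^{-1}\sum_{v\in Q}y_v$. Comparing coefficients of $y_v$ turns equation \eqref{identity} into equation \eqref{decomposition}, as desired.\end{proof}

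\section{From Cubes to Circuits}

We represent a signed circuit as an acyclic network of \emph{nodes} joined by directed \emph{wires}. A node is either a source (one wire out), a sink (one wire in), a NAND gate (two wires in, one out), or a copy gate (one wire in, two out). The sources carry the input bits, and two designated sinks receive $\alpha$ and $\sigma$. Any Boolean circuit can be put in this form in polynomial time. The \emph{size} of the circuit is its number of nodes. This number is even, because every node meets an odd number of wires.

\begin{prop}\label{circuitprop}Let $\ell=\lceil\log_2(4N+2)\rceil$ and $t\ge4\ell+6$. From a signed circuit $C$ of size at most $N$, one can compute in time polynomial in $N$ and $t$ the nonzero values of a load $b$ on $\{0,1\}^t$ with $Z(b)=\gap(C)$.\end{prop}
\begin{proof}We first turn $C$ into an exact cover problem, then draw that problem in the cube, and finally evaluate the cube sum.

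\subsection{An Exact Cover Problem}

Our \emph{elements} are the nodes of $C$, two symbols $(e,0)$ and $(e,1)$ for each wire $e$, and two further symbols $\xi$ and $\xi'$. A \emph{state} of a node is an assignment of bits to its wires that is consistent with its operation. Sources and sinks have two states, except that we only allow the state 1 at the sink receiving $\alpha$.

For each state of each node $g$, form a \emph{block}. It consists of $g$, the symbol $(e,\beta)$ for every outgoing wire $e$ with bit $\beta$, and the symbol $(e,1-\beta)$ for every incoming wire $e$ with bit $\beta$. Let $s$ be a bit, to be chosen at the end of the proof. Add $\xi$ and $\xi'$ to the block for state $s$ of the sink receiving $\sigma$, and let $\{\xi,\xi'\}$ be one more block.

Every block has size 2 or 4; we call those of size 4 \emph{large}. Every element lies in between one and five blocks, since a node has at most four states, and $(e,\beta)$ lies in at most three blocks from the tail of $e$ and two from its head. There are at most $4N+1$ blocks. The number of elements is even and at most $4N+2$.

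An \emph{exact cover} is a set of blocks that partitions the elements. It must select one state for each node. The symbols $(e,0)$ and $(e,1)$ are each covered once if and only if the two ends of $e$ give it the same bit, and the choice of whether to use $\{\xi,\xi'\}$ is forced. Hence exact covers correspond bijectively to inputs $z$ with $\alpha(z)=1$. Such a cover uses one large block for each gate, and one more precisely when $\sigma(z)=s$. Therefore,
\begin{equation}\sum_{\text{exact covers}}(-1)^{\#\{\text{unused large blocks}\}}=(-1)^{\nu+s}\gap(C),\label{cover}\end{equation}
where $\nu$ is one plus the number of large blocks plus the number of gates.

\subsection{Drawing the Incidence Graph}

Let $G$ be the bipartite graph that joins each element to the blocks containing it. Its degrees are at most 5. By K\"onig's theorem, we can color its edges with five colors, in polynomial time, so that edges sharing an endpoint have different colors.

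Identify $\{0,1\}^t$ with the set of subsets of $\{1,\dotsc,t\}$. Choose disjoint sets of coordinates of sizes $2\ell$, $2\ell+1$ and 5, and identify the last with the colors. Assign to the elements $f$ distinct subsets $A_f$ of the first set, all of size $\ell$. Assign to the blocks $h$ distinct subsets $B_h$ of the second set, all of size $\ell+1$. There are at least $2^\ell$ subsets available in each case.

For an edge $fh$ of color $\gamma$, draw the following path in the cube. Start at $A_f$, add $\gamma$, add the members of $B_h$ one at a time, remove the members of $A_f$ one at a time, and remove $\gamma$. The path ends at $B_h$ and has $2\ell+3$ edges. Let $S$ be the set of all vertices on these paths.

We claim that the subgraph of the cube induced on $S$ is exactly $G$ with every edge replaced by its path. Suppose that $Y\subseteq Y'$, where $Y$ lies on the path of $fh$ and $Y'$ lies on the path of an edge $f'h'$ of color $\gamma'$. Then $Y$ contains $A_f$ or $B_h$, while $Y'\subseteq A_{f'}\cup B_{h'}\cup\{\gamma'\}$. It follows that $f=f'$ or $h=h'$, respectively. If $Y$ is an endpoint of its path, it is therefore also an endpoint of the path of $f'h'$. If $Y$ is an interior vertex, then also $\gamma=\gamma'$, so $fh=f'h'$.

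Since adjacent vertices of the cube are comparable as sets, this shows that different paths meet only at common endpoints and that adjacent vertices of $S$ lie on a common path. Moreover, each path is an increasing chain followed by a decreasing chain. A vertex strictly before the top contains $A_f$ but not $B_h$, while a vertex strictly after it contains $B_h$ but not $A_f$. The paths thus have no chords, and the claim follows. In particular, the induced graph has no cycle of length 4, so the only faces contained in $S$ are vertices and edges.

\subsection{Evaluating the Cube Sum}

Define
\[b(Y)=\begin{cases}6&\text{if }Y=B_h\text{ for a large block }h\\2&\text{if }Y=B_h\text{ for a block }h\text{ of size }2\\1&\text{for all other }Y\in S\\0&\text{if }Y\notin S.\end{cases}\]
There are an even number of elements, and each path has $2\ell+2$ interior vertices, so $b$ is a load. A decomposition of $b$ can only use faces contained in $S$, so equation \eqref{decomposition} becomes
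\begin{equation}2u_Y+\sum_{\text{edges }E\ni Y}u_E=b(Y)\qquad(Y\in S).\label{local}\end{equation}
Summing over $Y$ gives $\sum_Qu_Q=|b|/2$. If we put $w'(u)=(-1)^uw(u)$, then
\[Z(b)=(-1)^{|b|/2}\sum_u\prod_Qw'(u_Q),\qquad\text{where }w'(0)=w'(1)=1,\quad w'(2)=0,\quad w'(3)=-1.\]

At a vertex with $b(Y)=1$, equation \eqref{local} says that $u_Y=0$ and that exactly one incident edge is used, exactly once. The values $u_E$ therefore alternate between 0 and 1 along each path. As the paths have odd length, the first and last values agree. Call the path \emph{active} if they are both 1. A decomposition is determined by its active paths, and exactly one active path ends at each $A_f$.

The only factors $w'(u_Q)$ that can differ from 1 come from the vertices $B_h$. Suppose that $r$ active paths end at $B_h$. Equation \eqref{local} leaves the following possibilities.
\begin{center}\begin{tabular}{c|c|c|c}
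size of $h$&$r$&$u_{B_h}$&$w'(u_{B_h})$\\\hline
2&2&0&1\\
2&0&1&1\\
4&4&1&1\\
4&2&2&0\\
4&0&3&$-1$
\end{tabular}\end{center}
Thus a decomposition has nonzero weight if and only if, at every block, either all the paths are active or none are. These decompositions correspond bijectively to exact covers, and each unused large block contributes a factor of $-1$. By equation \eqref{cover},
\[Z(b)=(-1)^{|b|/2+\nu+s}\gap(C).\]
Neither $|b|$ nor $\nu$ depends on $s$. Choosing $s\equiv|b|/2+\nu\pmod2$ completes the proof.\end{proof}

\section{Finding the Primes}

It remains to produce a separated list. We use the following classical fact: there is an absolute constant $c>0$ such that, for all large $X$, there are at least $cX^2/\log^3X$ admissible pairs. This count of three-term progressions of primes in $(X,2X]$ comes from the circle method, as in \cite{vdC}, and is a special case of the unconditional results of \cite{GT}.

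We also need the standard fact that a polynomial is rarely small.

\begin{lem}\label{smalllem}Let $F$ be a nonzero homogeneous polynomial of degree $t$ in $r$ variables with integer coefficients, and let $H\ge1$. Then $|F|\ge H^t$ at all but a proportion at most $3tH/X$ of the integer points of $(X,2X]^r$.\end{lem}
\begin{proof}We induct on $r$, the case of a constant being clear. Let $i$ be the degree of $F$ in the first variable, and let $F_0$ be its leading coefficient. Then $F_0$ is homogeneous of degree $t-i$ in the other variables. Outside a proportion $3(t-i)H/X$ of their values, $|F_0|\ge H^{t-i}$. Fix such values, so that $F$ becomes a polynomial in one variable with $i$ complex roots. At most $i(2H+1)\le3iH$ integers lie within distance $H$ of a root, and at every other integer $|F|\ge|F_0|H^i\ge H^t$, as desired.\end{proof}

The definition of separation involves too many polynomials to check one at a time, but lattice reduction supplies a certificate. Given a basis of a rational lattice of rank $D$, the LLL algorithm \cite{LLL} finds in polynomial time a nonzero lattice vector at most $2^D$ times as long as the shortest one.

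\begin{prop}\label{primesprop}There is an absolute constant $t_0$ with the following property. For $t\ge t_0$, $L\ge128^t$ and $X=2^L$, there is a deterministic test, running in time $L^{O(1)}$, that accepts at least half of all lists of $t$ admissible pairs and accepts only separated lists.\end{prop}
\begin{proof}There are $D=\binom{3t-1}t\le8^t$ monomials of degree $t$ in $2t$ variables. Put $\Delta=32^tX^{t-1}$ and $R=4^{8^t}$. Identify an integer form $F$ of degree $t$ with its coefficient vector, and consider the lattice of vectors
\[\bigl(F,\ F(\p)/\Delta\bigr)\in\Q^{D+1}.\]
The test runs the LLL algorithm on this lattice, and accepts if the resulting vector is longer than $R$.

If $\p$ is not separated, the lattice contains a nonzero vector of length at most $(D+1)\cdot3\cdot8^t\le2^{8^t}$. The algorithm then returns a vector of length at most $R$, so $\p$ is rejected.

Now suppose that $\p$ is rejected. Then $|F(\p)|\le R\Delta$ for some nonzero $F$ with coefficients of absolute value at most $R$. There are at most $(3R)^{8^t}$ such forms. Apply Lemma \ref{smalllem} to each of them with $H=64RX^{1-1/t}$, noting that $H^t>R\Delta$. Lists of admissible pairs make up a proportion at least $(c/\log^3X)^t$ of the integer points of $(X,2X]^{2t}$. Hence the proportion of lists that are rejected is at most
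\[(3R)^{8^t}\cdot192tR\,X^{-1/t}\left(\frac{\log^3X}c\right)^t=2^{O(64^t+t\log L)-L/t}.\]
Since $L\ge128^t$, this is less than $\frac12$ once $t$ is large enough.\end{proof}

\section{The Complexity of Cyclotomic Coefficients}

\subsection{Universality}

We can now put the three constructions together.

\begin{thm}\label{universalthm}Fix $\varepsilon>0$. Given $N$, a zero-error randomized algorithm finds in expected time $N^{O(1)}$ an odd squarefree integer $n$, together with an ordered list of its prime factors, such that:
\begin{enumerate}[(i)]
\item $\log n=N^{O(1)}$, $\omega(n)\le12\log_2N+O(1)$ and $\omega(n)\le\varepsilon\log\log n$.
\item From this list and any signed circuit $C$ of size at most $N$, one can compute deterministically in time $N^{O(1)}$ an index $0\le j\le n$ with
\[a(n,j)=\gap(C).\]
\end{enumerate}\end{thm}
\begin{proof}Fix an integer $\kappa\ge\max(7,8/\varepsilon)$, and let
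\[t=\max\bigl(t_0,\ 4\lceil\log_2(4N+2)\rceil+6\bigr),\qquad L=2^{\kappa t},\qquad X=2^L.\]
Then $128^t\le L=N^{O(1)}$. Primality can be tested in deterministic polynomial time \cite{AKS}. By drawing random pairs of integers from $(X,2X]$, we obtain a uniformly random admissible pair after $O(L^3)$ draws on average. We draw lists of $t$ such pairs until one passes the test of Proposition \ref{primesprop}, which takes at most two attempts on average. We find a prime $P\in(X^{t+1},2X^{t+1}]$ after $O(tL)$ further draws on average, and define $n$ by equation \eqref{n}.

We have $\omega(n)=3t+2\le12\log_2N+O(1)$ and $L\le\log n=O(tL)$. Therefore,
\[\varepsilon\log\log n\ge\varepsilon\kappa t\log2\ge5t\ge\omega(n),\]
which proves (i). For (ii), compute the load $b$ of Proposition \ref{circuitprop} and the index $j_b$ of equation \eqref{index}. By Proposition \ref{cubeprop}, $a(n,j_b)=Z(b)=\gap(C)$, as desired.\end{proof}

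Note that $n$ depends only on the size of the circuit. For instance, a single cyclotomic polynomial, whose index has $O(\log N)$ prime factors, lists the permanents of all $N\times N$ matrices of zeros and ones at easily computed positions. Combining the theorem with Proposition \ref{GapPprop} gives the exact complexity.

\begin{cor}\label{completecor}For every $\varepsilon>0$, the problem $\textsc{Coef}_\varepsilon$ is $\GapP$-complete, and in particular $\SP$-hard, under zero-error randomized polynomial-time reductions. On the same inputs and under the same reductions, deciding whether $a(n,j)$ is zero, positive or odd is complete for $\CP$, $\mathsf{PP}$ or $\oplus\mathsf P$, respectively.\end{cor}

A polynomial-time algorithm for $\textsc{Coef}_\varepsilon$ would thus put $\mathsf{NP}$ inside $\mathsf{ZPP}$, and the polynomial hierarchy would collapse.

The same hardness holds for the inverse cyclotomic polynomials $\Psi_n(x)=(x^n-1)/\Phi_n(x)$. Indeed, $\Phi_{3mP}(x)=\Phi_{3m}(x^P)/\Phi_{3m}(x)$ agrees with $-\Psi_{3m}(x)$ modulo $x^{X^{t+1}}$.

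\subsection{Combinatorial Interpretations}

Ikenmeyer, Pak and Panova \cite{IPP} take a \emph{combinatorial interpretation} of a nonnegative function to mean membership in $\SP$. They use $\CP$-hardness to rule one out for the absolute values of the characters of the symmetric group. Their argument now applies to cyclotomic coefficients.

\begin{thm}\label{interpretationthm}Let $\varepsilon>0$. Suppose that some function in $\SP$ vanishes on exactly those inputs of $\textsc{Coef}_\varepsilon$ for which $a(n,j)=0$. Then the polynomial hierarchy collapses to its second level. In particular, this happens if $|a(n,j)|$ or $a(n,j)^2$ lies in $\SP$ on these inputs.\end{thm}
\begin{proof}Under the hypothesis, the statement $a(n,j)\ne0$ has certificates that can be checked in polynomial time. Then so does the statement $\gap(C)\ne0$. The certificate consists of the list $\p$, the prime $P$, and a certificate that the corresponding coefficient is nonzero. The verifier checks the primes, runs the test of Proposition \ref{primesprop}, and computes the index as in Theorem \ref{universalthm}. Hence $\CP\subseteq\mathsf{coNP}$.

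Toda and Ogiwara \cite{TO} and Tarui \cite{Tarui} proved that $\mathsf{PH}\subseteq\mathsf{BP}\cdot\CP$. Therefore, $\mathsf{PH}\subseteq\mathsf{BP}\cdot\mathsf{coNP}=\mathsf{coAM}\subseteq\Sigma_2^p$, as desired.\end{proof}

\subsection{The Dependence on $\omega(n)$}

Since Theorem \ref{universalthm} uses only logarithmically many primes, it also shows that Proposition \ref{upperprop} is optimal up to the constant in the top exponent.

\begin{thm}\label{optimalthm}Suppose that $a(n,j)$ can be computed from $j$ and the factorization of $n$ in time $(\log n)^{2^{g(\omega(n))}}$, where $g(k)=o(k)$. Then the solutions of a Boolean circuit of size $N$ can be counted by a zero-error algorithm in expected time $2^{N^{o(1)}}$.\end{thm}
\begin{proof}Apply Theorem \ref{universalthm} with $\varepsilon=1$. As $\omega(n)=O(\log N)$, we have $2^{g(\omega(n))}=N^{o(1)}$. As $\log n=N^{O(1)}$, computing the coefficient takes time $N^{N^{o(1)}}=2^{N^{o(1)}}$.\end{proof}

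The conclusion would contradict the randomized exponential time hypothesis.

\subsection{Open Questions about Computing Coefficients}

Our reductions need large primes, and no deterministic polynomial-time method for producing these is known.

\begin{ques}Is computing $a(n,j)$ $\SP$-hard under deterministic reductions? Is it hard when $n$ is the product of the first $k$ primes?\end{ques}

Theorem \ref{optimalthm} forces a doubly exponential dependence on the number of primes, but it does not force that dependence into the exponent of $\log n$.

\begin{ques}Is there a function $f$ such that $a(n,j)$ can be computed from $j$ and the factorization of $n$ in time $f(\omega(n))(\log n)^{O(1)}$?\end{ques}

\end{document}
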